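\documentclass[11pt]{article}
\usepackage[a4paper, total={17cm,25cm}]{geometry}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}

\def\C{\mathcal{C}}
\def\G{\mathcal{G}}
\def\CC{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\TT{\mathbb{T}}
\def\DD{\mathbb{D}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{proof}[1][Proof]{\noindent\textit{#1.} }{\hfill$\Box$\medskip}

\title{Long Poncelet porisms and isoperiodic families of algebraic curves of arbitrary class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Suppose that Poncelet's construction, performed on a conic with all tangents to an algebraic curve of class $m$, closes up in configurations of $N$ points.
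We prove that such a porism can be long only for the classical reason. The rational function whose fibres are the configurations is composed of a function of degree at most $M(m)$ and a function whose Galois closure has genus $0$ or $1$.
The bound is explicit and independent of $N$, and the result holds for finite correspondences on curves of any given genus.
It follows that an isoperiodic pencil of curves of class $m$ has bounded period unless it is trigonometric, an exception which occurs for confocal pencils of class four.
We also describe, up to a bounded factor, the Blaschke products whose numerical range has a boundary of given class.
Over number fields we obtain a uniform bound for the period, so that closure can be decided by a finite computation.

\emph{AMS subclass:} 14H70, 14H30, 14N15, 20B25, 30J10, 47A12
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

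Jacobi explained Poncelet's closure theorem through the addition law of elliptic functions.
Darboux then showed that closure is not confined to conics: the fibres of any rational function of degree $N$ on a conic are the vertices of complete $N$-gons, whose sides all touch one curve of class $N-1$, see \cite{Darboux,Trautmann}.
These curves have reappeared in the theory of the numerical range, where the function is a Blaschke product \cite{GauWu,Mirman,DGSV,HMPS}.
The two constructions differ in one respect. In that of Darboux the class grows with the number of vertices, while conics carry polygons with arbitrarily many vertices.

Dragovi\'c and Radnovi\'c \cite{DR}, motivated by the numerical range, discovered that all conics of a confocal pencil can form Poncelet pairs with one circle and with one period. They proved that the period of such an \emph{isoperiodic family} is $4$ or $6$.
For confocal parabolas it is $3$ or $4$, as shown by Dragovi\'c and Murad \cite{DM}.
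The proofs use Cayley's conditions, and thus the elliptic curve of a pair of conics.
For a curve of class three or more, which is the usual situation for a numerical range, no elliptic curve is given in advance, and no restriction on the period seems to have been known.
This leads to the question:

\emph{Which curves of a given class carry porisms with very many vertices, and how long can the polygons of an isoperiodic family of such curves be?}

We understand closure in the sense of Darboux: all tangents are drawn from each vertex, and only finitely many vertices appear.
Our main result is that every long porism is obtained from an elliptic or trigonometric one by a substitution of bounded degree.
Thus the elliptic curve, or its degeneration, is forced by the number of vertices alone.
The statement concerns arbitrary finite correspondences on algebraic curves. In particular, it describes, up to a bounded factor, the intersection of two subfields of $\CC(z)$ of bounded index.

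The closest earlier results concern components of class two. These are the decompositions of Darboux curves into conics \cite{Darboux,Dragovic,HMPS} and Bilu's description of the quadratic factors of $f(x)-g(y)$ for polynomials $f$, $g$ \cite{Bilu}.
Finite correspondences in general are studied in \cite{Bellaiche}, and rational functions with Galois closure of genus at most one in \cite{Pakovich}.
When the monodromy group is primitive, our theorem could also be derived from the Sims conjecture, proved in \cite{CPSS} with the classification of finite simple groups.
That conjecture fails for imprimitive groups, and we use neither it nor the classification.
Our main observation is that a power of a local monodromy, if that monodromy has bounded order, has a fixed set with bounded boundary in a vertex-transitive graph.
This controls the numbers of fixed points, which then enter the Riemann--Hurwitz formula as they do in \cite{GT}.

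The plan of the paper is the following.
Section \ref{sec:porism} translates a porism into a graph and bounds its ramification.
Section \ref{sec:graphs} contains the facts on vertex-transitive graphs that we need, with proofs.
The main result is Theorem \ref{th:main} of Section \ref{sec:main}. One consequence is that all diagonals of the polygons touch curves of bounded class, see Corollary \ref{cor:diagonals}.

Section \ref{sec:isoperiodic} is devoted to isoperiodic families.
Example \ref{ex:quartic} gives confocal pencils of class four with arbitrarily large period, and Theorem \ref{th:pencil} shows that all pencils of large period are of the same trigonometric nature.
Non-linear families are treated in Theorem \ref{th:family}.

In Section \ref{sec:blaschke} we prove that Blaschke curves of bounded class come from Blaschke ellipses, see Theorem \ref{th:blaschke}.
In Section \ref{sec:arithmetic}, Merel's uniform bound for torsion on elliptic curves is extended to all finite correspondences, see Theorem \ref{th:merel}.

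\section{Poncelet porism for curves of arbitrary class}\label{sec:porism}

\subsection{Poncelet pairs and finite correspondences}

Let $\Gamma$ be a smooth conic, identified with $\PP^1$.
The coordinates of the line through $x,y\in\Gamma$ are linear in $1$, $x+y$, $xy$.
Hence the tangential equation of a curve $\C$ of class $m$ defines a symmetric curve $Z_\C\subset\Gamma\times\Gamma$ of bidegree $(m,m)$.
We allow $\C$ to be reducible and regard points as curves of class one. Multiple components, the conic $\Gamma$ and the points of $\Gamma$ are excluded.

\begin{definition}\label{def:corr}
Let $X$ be a smooth connected complex projective curve.
A \emph{correspondence of degree $m$} on $X$ is a reduced symmetric curve $Z\subset X\times X$ whose projections are finite of degree $m$, and which does not contain the diagonal.
It is \emph{finite of order $N$} if, for the equivalence relation generated by $Z$, the class of a general point has $N$ elements.

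We call $\Gamma$ and $\C$ an \emph{$N$-Poncelet pair} if $Z_\C$ is finite of order $N$.
\end{definition}

For two conics this is the usual notion, with $N$ the least period.
If $\Gamma$ is replaced by an irreducible plane curve of degree $d$, the tangents to $\C$ define a correspondence of degree at most $m(d-1)$ on its normalisation. Such pairs are therefore covered as well.

If $Z$ is finite of order $N$, assigning to a point its class defines a map from $X$ to its $N$-th symmetric power.
Let $Y$ be the normalisation of the image.
We obtain a map
$$
f:X\to Y
$$
of degree $N$, whose general fibres are the classes. We call it the \emph{quotient} of $Z$.
It is defined over any field over which $X$ and $Z$ are defined.
For a Poncelet pair, $f$ is a rational function and $\C$ is a part of its \emph{Darboux curve}, which is the curve of class $N-1$ given by $f(x)=f(y)$, $x\ne y$.

\begin{example}\label{ex:classical}
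Let $W$ be a curve of genus $0$ or $1$, let $\bar G$ be a finite group of its automorphisms, and let $H\subset\bar G$ be a proper subgroup.
Consider the natural map $\lambda:W/H\to W/\bar G$ and any non-constant map $\varphi:X\to W/H$.
The group $\bar G$ is generated by at most three elements.
The graphs of the generators outside $H$ and of their inverses give a correspondence of degree at most $6|H|$ on $W/H$, with quotient $\lambda$.
Its preimage in $X\times X$ has degree at most $6|H|\deg\varphi$, and its quotient is $\lambda\circ\varphi$.
The order can be arbitrarily large, while the degree stays bounded.

Poncelet's porism for two conics in general position is the case when $W$ is elliptic, $H=\{\pm1\}$, $\bar G$ is dihedral and $\varphi$ is the identity.
\end{example}

We will prove that there are no other examples of large order.

\subsection{The graph of a porism}\label{sec:monodromy}

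Let $Z$ be a finite correspondence of degree $m$ and order $N$ on a curve $X$ of genus $g$.
Let $V$ be a general fibre of its quotient $f$, and $G$ the monodromy group, which acts transitively on $V$.
Join $v,w\in V$ by an edge when $(v,w)\in Z$.
The resulting graph $\G$ is connected, has valency $m$, and is preserved by $G$.

For $y\in Y$, choose a local monodromy $\gamma_y\in G$ and denote by $e_y(v)$ the length of the $\gamma_y$-orbit of $v$.
These orbits correspond to the points of $f^{-1}(y)$, and their lengths are the ramification indices.
The Riemann--Hurwitz formula reads:
\begin{equation}\label{eq:RH}
2g-2=N(2g_Y-2)+\sum_{y\in Y}\sum_{v\in V}\Big(1-\frac1{e_y(v)}\Big).
\end{equation}

We say that an oriented edge $(v,w)$ is \emph{critical at $y$} if $e_y(w)$ does not divide $e_y(v)$.
Let $\rho_y$ be the number of $\gamma_y$-orbits of such edges, and put
\begin{equation}\label{eq:rho}
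\rho=2m(m+g),\qquad b=6\rho\, m^{\rho+1}.
\end{equation}

\begin{lemma}\label{lem:critical}
\begin{itemize}
\item[(a)] We have $\sum_y\rho_y\le\rho$.
\item[(b)] The function $e_y$ takes at most $\rho_y+1$ values, and $\max e_y\le m^\rho\min e_y$.
\item[(c)] If $\min e_y\le6$, then at most $b$ edges join vertices with different values of $e_y$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\tilde Z$ be the normalisation of $Z$.
Its points over $y$ correspond to the $\gamma_y$-orbits of oriented edges.
The orbit of $(v,w)$ has length $\operatorname{lcm}(e_y(v),e_y(w))$. At the corresponding point, the first projection $\tilde Z\to X$ therefore has ramification index
\begin{equation}\label{eq:index}
\frac{\operatorname{lcm}(e_y(v),e_y(w))}{e_y(v)}\le m.
\end{equation}
Thus $\sum_y\rho_y$ is the number of ramification points of that projection.

On the surface $X\times X$, the Castelnuovo--Severi inequality gives $Z^2\le2m^2$.
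By adjunction, the genera $g_i$ of the components of $\tilde Z$ satisfy
$$
\sum_i(2g_i-2)\le Z^2+2m(2g-2).
$$
Hence the total ramification of $\tilde Z\to X$ is at most $2m^2+m(2g-2)\le\rho$, which proves (a).

An edge with different values of $e_y$ at its ends is critical for at least one orientation.
Join two values of $e_y$ if they occur at the ends of an edge.
We get a connected graph on the set of values, with at most $\rho_y$ edges. By \eqref{eq:index}, the ratio of adjacent values is at most $m$. This gives (b).

Under the assumption of (c), each orbit of edges has length at most $m\max e_y\le6m^{\rho+1}$, and at most $\rho$ of these orbits are critical.
\end{proof}

For a collection $n=(n_y)_{y\in Y}$ of positive integers, almost all equal to $1$, denote
$$
\chi(n)=2g_Y-2+\sum_y\Big(1-\frac1{n_y}\Big).
$$
A Galois covering of $Y$ with ramification indices $n_y$ has genus at most one if and only if $\chi(n)\le0$.
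We will use the elementary fact behind Hurwitz's bound for automorphism groups:
\begin{equation}\label{eq:42}
\chi(n)\le0\qquad\text{or}\qquad\chi(n)\ge\frac1{42}.
\end{equation}

\section{Vertex-transitive graphs}\label{sec:graphs}

In this section, $\G$ is any connected graph of valency $m$ on a set $V$ of $N$ vertices, and $G$ is a vertex-transitive group of its automorphisms.
The stabiliser of $v$ is denoted by $G_v$.
A ball of radius $r$ has at most $(m+1)^r$ vertices.
For $A\subset V$, let $\partial A$ be the set of edges joining $A$ to its complement.
Checking one edge at a time, we see that
\begin{equation}\label{eq:submodular}
|\partial(A_1\cup A_2)|+|\partial(A_1\cap A_2)|\le|\partial A_1|+|\partial A_2|.
\end{equation}
For an integer $b\ge1$, put
\begin{equation}\label{eq:Ls}
L=(4b)^b,\qquad s=(256b^2m)^{16b}.
\end{equation}

\subsection{Small cuts}

The first lemma is a weak form of the structure theorem of DeVos and Mohar \cite{DeVosMohar}.
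The counting of translates in its proof is of the kind used in \cite{BabaiSzegedy}.

\begin{lemma}\label{lem:cuts}
At least one of the following holds:
\begin{itemize}
\item[(i)] each $A\subset V$ with $|\partial A|\le b$ satisfies $\min(|A|,N-|A|)\le L$;
\item[(ii)] the diameter of $\G$ is greater than $N/(8b)$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that (i) fails.
For $1\le\ell\le L$, let $\kappa(\ell)$ be the least value of $|\partial A|$ over the sets with $\ell\le|A|\le N/2$.
This function is non-decreasing, with values in $\{1,\dots,b\}$.
Considering its values at $(4b)^i$, $0\le i\le b$, we find $\ell$ with $\kappa(\ell)=\kappa(4b\ell)=:\kappa$.
Let $A$ be a set of the largest size among those with $|A|\le N/2$ and $|\partial A|\le\kappa$. Then $|A|\ge4b\ell$.

Each vertex lies in the same number $t$ of distinct translates $A'$ of $A$ under $G$.
For a vertex $u$, count the pairs $(A',w)$ where $u\in A'$, $w\notin A'$ and $w$ is adjacent to $u$.
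Their number $\beta$ does not depend on $u$, and summation over $u$ gives
$$
\beta=\frac{t|\partial A|}{|A|}\le\frac{tb}{|A|}\le\frac t{4\ell}.
$$
Since $\beta$ is a positive integer, $t\ge4$.

Choose a tree in $\G$ with $\ell$ vertices and a root $v$.
A translate which contains $v$, but not the whole tree, is exited by one of the $\ell-1$ edges of the tree, oriented away from $v$.
There are at most $(\ell-1)\beta\le t/4$ such translates.
Hence two distinct translates $A_1$, $A_2$ contain the tree, and so $|\partial(A_1\cap A_2)|\ge\kappa$.
By \eqref{eq:submodular}, $|\partial(A_1\cup A_2)|\le\kappa$.
The maximality of $A$ implies $|A_1\cup A_2|>N/2$, thus $|A|>N/4$.

Each translate omits at least half of the vertices. So some vertex $w$ is omitted by at least $t/2$ of the translates containing $v$.
Following a shortest path from $v$ to $w$, we get $t/2\le\beta\operatorname{dist}(v,w)$.
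Therefore $\operatorname{dist}(v,w)\ge|A|/(2b)>N/(8b)$.
\end{proof}

\begin{lemma}\label{lem:subdegrees}
In case (ii) of Lemma \ref{lem:cuts}, all orbits of $G_v$ have at most $s$ elements.
\end{lemma}

\begin{proof}
Denote $\delta(v,w)=|G_vw|=[G_v:G_v\cap G_w]$.
This function is symmetric, since all stabilisers have the same order.
It satisfies $\delta(u,w)\le\delta(u,v)\delta(v,w)$, and it is at most $m$ on edges.

Let $D$ be the diameter and $c=16b$, so that $N<cD/2$.
The spheres of radii $1,\dots,D$ about $v$ are non-empty and $G_v$-invariant, and at least half of them have at most $c$ vertices.
Hence the set $S_v=\{w\mid\delta(v,w)\le c\}$ has at least $D/2>N/c$ elements.

Suppose that $\delta(v,w)>s=(c^2m)^c$, and take a path from $v$ to $w$.
Put $v_0=v$. For $0\le j<c$, let $v_{j+1}$ be the first vertex after $v_j$ with $\delta(v,v_{j+1})>c^2\delta(v,v_j)$.
These vertices exist, because $\delta(v,v_j)\le(c^2m)^j$ by induction.
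For $i<j$ we have $\delta(v_i,v_j)\ge\delta(v,v_j)/\delta(v,v_i)>c^2$.
So the sets $S_{v_0},\dots,S_{v_c}$ are disjoint, which is impossible since each has more than $N/c$ elements.
\end{proof}

\subsection{Normal subgroups with short orbits}

We will use twice the rearrangement from the proof of Dietzmann's lemma in group theory.
Let $\Sigma$ be a set of permutations which is invariant under conjugation by its own elements, let $\sigma_1,\dots,\sigma_\ell\in\Sigma$, and let $i_1<\dots<i_j$.
Moving the chosen factors to the right by the rule $\sigma\tau=(\sigma\tau\sigma^{-1})\sigma$, we get
\begin{equation}\label{eq:dietzmann}
\sigma_\ell\cdots\sigma_1=\tau_1\cdots\tau_{\ell-j}\,\sigma_{i_j}\cdots\sigma_{i_1},\qquad\tau_i\in\Sigma.
\end{equation}

The next lemma is a finite counterpart of known facts about bounded automorphisms of infinite graphs, cf.~\cite{Trofimov}.

\begin{lemma}\label{lem:support}
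Suppose that $N>L$, and let $K$ be generated by the elements of $G$ which move at most $L$ vertices.
Then the orbits of $K$ have at most $(m+1)^{2L^2}$ elements.
\end{lemma}

\begin{proof}
Let $\sigma$ be one of the generators and $S$ its support.
Each $u\in S$ is within distance $L$ of a fixed vertex, so $\operatorname{dist}(u,\sigma u)\le2L$.
Split $S$ into the classes of the equivalence relation generated by adjacency and by $u\sim\sigma u$.
The classes are $\sigma$-invariant, have diameter at most $2L^2$, and no edge joins two of them.
Therefore, the permutation which equals $\sigma$ on one class and the identity elsewhere is an automorphism of $\G$.

Thus $K$ lies in the group generated by the set $\Sigma$ of all automorphisms of $\G$ whose support has diameter at most $2L^2$.
Let $w=\sigma_\ell\cdots\sigma_1v\ne v$, with $\sigma_i\in\Sigma$ and $\ell$ minimal.
By minimality, $\sigma_\ell$ moves $w$.
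It also moves $v$, since otherwise \eqref{eq:dietzmann} with $j=1$ and $i_1=\ell$ would give a shorter product.
Hence $\operatorname{dist}(v,w)\le2L^2$.
\end{proof}

The last lemma is a quantitative form of a theorem of Schlichting \cite{Schlichting} and of Bergman and Lenstra \cite{BL}.

\begin{lemma}\label{lem:schlichting}
Suppose that all orbits of $G_v$ have at most $s$ elements.
Let $K$ be generated by the set $\Sigma$ of the elements of $G$ which fix at least $N/(2s)$ vertices.
Then $[G_v:G_v\cap K]\le2s$, and the orbits of $K$ have at most $(2s^2)^{2s^2}$ elements.
\end{lemma}

\begin{proof}
The average number of fixed points of an element of $G_v$ is the number of orbits of $G_v$, which is at least $N/s$.
Hence the proportion of the elements of $G_v$ that lie in $\Sigma$ is at least $1/(2s)$. This proves the first claim.

If $w\in\Sigma v$, then $w\in G_uv$ for at least $N/(2s)$ vertices $u$.
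Each $u$ serves at most $s$ points $w$, so $|\Sigma v|\le2s^2$.

Now let $w=\sigma_\ell\cdots\sigma_1v$, with $\sigma_i\in\Sigma$ and $\ell$ minimal, and suppose that $\ell\ge2s^2$.
Then some vertex $u$ is fixed by $s$ of the factors, say by $\sigma_{i_1},\dots,\sigma_{i_s}$.
The $s+1$ points
$$
v,\quad\sigma_{i_1}v,\quad\sigma_{i_2}\sigma_{i_1}v,\quad\dots,\quad\sigma_{i_s}\cdots\sigma_{i_1}v
$$
belong to $G_uv$, so two of them coincide.
We can then delete some factors on the right-hand side of \eqref{eq:dietzmann} without changing the image of $v$, contrary to minimality.
Thus $\ell<2s^2$. Since $\Sigma$ contains the identity, the second claim follows.
\end{proof}

\section{Do long porisms exist beyond the classical ones?}\label{sec:main}

With the constants \eqref{eq:rho} and \eqref{eq:Ls}, define
$$
M(m,g)=\max\Big\{60(m+1)^{2L^2},\ 60(2s^2)^{2s^2},\ 42(2g+\rho L),\ 42\big(2g+\rho(m+1)^{2s}\big)\Big\}.
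$$
We have made no attempt to optimise this number. For $g=0$ we write $M(m)$.

\begin{theorem}\label{th:main}
Let $Z$ be a finite correspondence of degree $m$ and order $N>M(m,g)$ on a curve $X$ of genus $g$.
Then its quotient decomposes as
$$
f=\lambda\circ\varphi,\qquad X\xrightarrow{\ \varphi\ }X'\xrightarrow{\ \lambda\ }Y,
$$
where:
\begin{itemize}
\item[(a)] $\deg\varphi\le M(m,g)$ and $\deg\lambda>60$;
\item[(b)] the Galois closure $W$ of $\lambda$ has genus $0$ or $1$;
\item[(c)] the degree of $W\to X'$ is at most $6m^5$.
\end{itemize}
\end{theorem}

\begin{proof}
Apply Lemma \ref{lem:cuts} to the graph of $Z$.
If (i) holds, let $K$ be the group from Lemma \ref{lem:support}.
Otherwise, Lemma \ref{lem:subdegrees} applies, and we let $K$ be the group from Lemma \ref{lem:schlichting}.
In both cases $K$ is normal in $G$, and its orbits have at most $M(m,g)/60$ elements.
These orbits form a system of blocks, which defines a decomposition $f=\lambda\circ\varphi$ satisfying (a).

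Let $V'$ be the set of blocks, $\bar G$ the group induced by $G$ on $V'$, and $H\subset\bar G$ the stabiliser of a block $v'$.
Then $\bar G$ is the Galois group of $W\to Y$, and $X'=W/H$.
The ramification index $\bar e_y$ of $W$ over $y$ is the order of the image of $\gamma_y$ in $\bar G$.

Join two distinct blocks if they contain adjacent vertices. This gives a connected graph $\G'$ on $V'$.
Since $K$ is transitive on each block, a path in $\G'$ can be lifted to $\G$ from any vertex of its initial block.
In particular, $\G'$ has valency at most $m$.

To prove (b), we have to show that $\chi(\bar e)\le0$.

\emph{Case 1: Alternative (i) holds.}
Call $y\in Y$ \emph{wide} if $\min e_y\ge7$, and put $n_y=7$ for such points.

Let $y$ be a point which is not wide.
By Lemma \ref{lem:critical}, the function $e_y$ has at most $\rho+1$ level sets, and each of them has at most $b$ boundary edges.
Since $N>(\rho+1)L$, one level set has more than $L$ vertices. By (i), its complement has at most $L$ vertices.
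Let $n_y$ be the value of $e_y$ on that level set.
Then $\gamma_y^{n_y}$ moves at most $L$ vertices, so it belongs to $K$. Thus
\begin{equation}\label{eq:narrow}
\bar e_y\le n_y\quad\text{if $y$ is not wide.}
\end{equation}

Recall that $e_y$ is constant when $\rho_y=0$. Hence for every $y$, wide or not,
$$
\sum_{v\in V}\Big(1-\frac1{e_y(v)}\Big)\ge N\Big(1-\frac1{n_y}\Big)-\rho_yL.
$$
From \eqref{eq:RH} we get $2g-2\ge N\chi(n)-\rho L$.
As $N>42(2g+\rho L)$, the alternative \eqref{eq:42} gives $\chi(n)\le0$.

If there are no wide points, then $\chi(\bar e)\le\chi(n)\le0$ by \eqref{eq:narrow}.
If there is a wide point, the inequality $\chi(n)\le0$ forces $g_Y=0$. It also leaves only two possibilities: at most two of the numbers $n_y$ differ from $1$, or those which differ from $1$ are $2,2,7$.
In both, \eqref{eq:narrow} gives $\chi(\bar e)<0$, whatever the values of $\bar e_y$ at the wide points.

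\emph{Case 2: Alternative (i) fails.}
The stabiliser in $G$ of the block of $v$ is $G_vK$, so $|H|\le2s$ by Lemma \ref{lem:schlichting}.
Let $H_j(v')\subset\bar G$ be the pointwise stabiliser of the ball of radius $j$ about $v'$ in $\G'$.
Suppose that $H_j(v')=H_{j+1}(v')$. Then $H_j(v')\subset H_j(w')$ for each neighbour $w'$, and these groups are equal, since they are conjugate.
By transitivity and connectedness, $H_j(v')$ then fixes all blocks and is trivial.
So the chain $H_j(v')$ decreases strictly until it becomes trivial, and $H_{2s}(v')=1$.
By the lifting of paths, an element of $G$ which fixes pointwise a ball of radius $2s$ in $\G$ has trivial image in $\bar G$.

Fix $y$, and call a vertex \emph{exceptional} if it is within distance $2s$ of the origin of an edge critical at $y$.
The exceptional vertices form at most $\rho_y(m+1)^{2s}$ orbits of $\gamma_y$.
If $v$ is not exceptional, then along any path of length at most $2s$ from $v$, each value of $e_y$ divides the previous one.
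Hence $\gamma_y^{e_y(v)}$ fixes pointwise the ball of radius $2s$ about $v$, and so $e_y(v)\ge\bar e_y$.
Each orbit contributes $1$ to the sum of the numbers $1/e_y(v)$, therefore
$$
\sum_{v\in V}\frac1{e_y(v)}\le\frac N{\bar e_y}+\rho_y(m+1)^{2s}.
$$
Now \eqref{eq:RH} gives $2g-2\ge N\chi(\bar e)-\rho(m+1)^{2s}$, and $\chi(\bar e)\le0$ follows from \eqref{eq:42}.

It remains to prove (c).
We have $|\bar G|>60$. So, if $W$ is rational, $\bar G$ is cyclic or dihedral, and we let $T$ be its largest cyclic subgroup.
If $W$ has genus one, we let $T$ be the subgroup of translations.
In both cases, $T$ is an abelian normal subgroup of index at most $6$.

Thus $T$ has at most six orbits on $V'$, and all blocks of one orbit have the same stabiliser in $T$.
Enumerate the orbits, starting from that of $v'$, so that each is joined by an edge to an earlier one.
A group which fixes a vertex permutes its neighbours. So, in the subgroup of $T$ which fixes the first $j$ orbits pointwise, the subgroup which also fixes the next orbit has index at most $m$.
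The subgroup fixing all orbits is trivial, hence $|T\cap H|\le m^5$ and $|H|\le6m^5$.
\end{proof}

We keep the notation $\G'$, $\bar G$, $H$, $T$ for the rest of the paper.

Poncelet proved that the diagonals of his polygons envelop conics or pass through a point, however many vertices there are. This extends to all classes.

\begin{corollary}\label{cor:diagonals}
Let $\Gamma$ and a curve of class $m$ form an $N$-Poncelet pair.
Then each irreducible component of the Darboux curve, that is, of the envelope of all diagonals, has class at most $12m^5M(m)$.
\end{corollary}

\begin{proof}
We can assume that $N>M(m)$.
An orbit of $G_v$ meets at most $|H|$ blocks, so it has at most $6m^5M(m)$ elements.
The sizes of these orbits are the degrees of the components of the curve $f(x)=f(y)$.
Each component of the Darboux curve corresponds to one or two of those components.
\end{proof}

\begin{remark}
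Example \ref{ex:classical} is a converse of Theorem \ref{th:main}, up to the values of the constants.
The dependence on the genus cannot be removed. For instance, the graphs of two generators of a symmetric group acting faithfully on a curve give a finite correspondence of degree at most four, whose quotient has that symmetric group as its monodromy group.
\end{remark}

\begin{remark}
The theorem assumes that the construction closes for all tangents.
A single real oval of an algebraic curve can be inscribed in a family of closed polygons while the other tangents produce infinitely many points.
We make no claim about that weaker property.
For Blaschke curves the stronger one holds automatically, see Section \ref{sec:blaschke}.
\end{remark}

\section{Isoperiodic families}\label{sec:isoperiodic}

Following \cite{DR}, we call an algebraic family $\C(t)$, parametrised by an irreducible curve $\mathcal B$, \emph{isoperiodic of order $N$} if $\Gamma$ and $\C(t)$ are an $N$-Poncelet pair for all but finitely many $t$.
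The degree of the union of the diagonal and the first $N$ iterates of $Z_{\C(t)}$ takes its generic value for almost all $t$.
So a family is isoperiodic exactly when its generic member is a finite correspondence over the field $\CC(\mathcal B)$.

\subsection{Fields of definition}

Theorem \ref{th:main} is an algebraic statement, and thus holds over any algebraically closed field of characteristic zero.

\begin{lemma}\label{lem:descent}
In Theorem \ref{th:main}, suppose that $X$ and $Z$ are defined over a field $k$ of characteristic zero.
Then $\varphi$ and $\lambda$ are defined over $k$.
The curve $W$ and all elements of $\bar G$ are defined over an extension $k_1$ of $k$ of degree at most
$$
D(m)=\big(6m^5(m+1)\big)!.
$$
Moreover, $T$ contains an element of order $n$, where $6M(m,g)\,n^2\ge N$.
\end{lemma}

\begin{proof}
Let $A$ be the Galois group of the normal closure of $k(X)/k(Y)$.
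It acts on $V$, preserves $\G$, and contains $G$ as a normal subgroup.
The generators of $K$ were specified by their numbers of fixed points, so $A$ normalises $K$ and permutes the blocks.
This proves the first statement.

Let $\bar A$ be the group induced by $A$ on $V'$.
The normal closure of $k(X')/k(Y)$ is $k_1(W)$, where the field of constants $k_1$ has degree $[\bar A:\bar G]$ over $k$. The group $\bar G$ acts on it by automorphisms over $k_1$.

Since $\G'$ is connected, $\bar G$ is generated by the set
\begin{equation}\label{eq:S}
S=\{\sigma\in\bar G\mid\operatorname{dist}(v',\sigma v')\le1\},
\end{equation}
which has at most $(m+1)|H|$ elements.
The stabiliser $\bar A_{v'}$ permutes $S$ by conjugation.
This action is faithful, because a permutation which fixes a point and commutes with a transitive group is the identity.
Hence $[\bar A:\bar G]=[\bar A_{v'}:H]\le|S|!\le D(m)$.

Finally, $T$ is abelian with at most two generators, and $6|T|\ge\deg\lambda\ge N/M(m,g)$.
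\end{proof}

\subsection{Pencils}

By a \emph{pencil of class $m$} we mean a linear family of tangential equations without a common factor.
Its generic member is a curve
$$
Z:\ P_0(x,y)=tP_1(x,y),
$$
which is irreducible over $\CC(t)$ and has the function field $\CC(x,y)$.
A pencil is \emph{confocal} if its members have the same tangents through the circular points.
In contrast with conics, confocal pencils of higher class can have arbitrarily large order.

\begin{example}\label{ex:quartic}
Let $\Gamma$ be the circle $|z|=1$, whose circular points have the parameters $z=0,\infty$.
Put $u(z)=(z+z^{-1})/2$, fix $n\ge3$, and consider the pencil
$$
u(z)^2+u(w)^2-2\cos\frac{2\pi}n\,u(z)u(w)=t.
$$
After multiplication by $z^2w^2$, this equation has bidegree $(4,4)$. The coefficient of $t$, as a form of that bidegree, vanishes for $z=0,\infty$.
So the pencil is confocal, of class four.
The vertices of a configuration are the points of $\Gamma$ with the abscissae
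$$
r\cos\Big(\theta+\frac{2\pi j}n\Big),\quad j=1,\dots,n,\qquad\text{where}\quad r^2\sin^2\frac{2\pi}n=t.
$$
Thus the pencil is isoperiodic of order $2n$.
\end{example}

We now show that long isoperiodic pencils are always trigonometric.

\begin{theorem}\label{th:pencil}
For each $m$ there is a computable number $M_1(m)\ge M(m)$ with the following property.
If a pencil of class $m$ is isoperiodic of order $N>M_1(m)$, then the curve $W$ of its generic member is rational, and $\bar G$ is cyclic or dihedral.

If, in addition, $Z_{\C(t)}$ is irreducible for general $t$, then the ends $x$, $y$ of the chords tangent to $\C(t)$ satisfy
\begin{equation}\label{eq:chebyshev}
U(t,x)^2+U(t,y)^2-2\cos\frac{2\pi j}n\,U(t,x)U(t,y)=R(t).
\end{equation}
Here $U$ and $R$ are rational functions, $\deg_xU\le M(m)$, $N=n\deg_xU$, and $j$ is coprime with $n$.
\end{theorem}

\begin{proof}
We use the notation of Lemma \ref{lem:descent}, with $k=\CC(t)$.
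Since $Z$ is irreducible over $k$, the group $A$ is transitive on the oriented edges of $\G$. So $\bar A$ is transitive on those of $\G'$.
Suppose that $W$ has genus one.

\emph{Step 1: A translation attached to an edge.}
For $\sigma\in\bar G$, let $\varepsilon(\sigma)$ be the root of unity by which $\sigma$ multiplies the holomorphic differential of $W$.
The kernel of $\varepsilon$ is $T$. Since $\bar A$ fixes $\CC$, the character $\varepsilon$ is invariant under conjugation by $\bar A$.
The curve $X'=W/H$ is rational, so we can choose $\varepsilon_0\in\varepsilon(H)$ with $\varepsilon_0\ne1$.

Put $c=|H|$. For blocks $v'$, $w'$, take $h\in\bar G_{v'}$ and $h'\in\bar G_{w'}$ with $\varepsilon(h)=\varepsilon(h')=\varepsilon_0$, and define
$$
\tau(v',w')=(h'h^{-1})^c\in T.
$$
Other choices multiply $h'h^{-1}$ by translations from the two stabilisers, whose $c$-th powers are trivial.
Thus $\tau(v',w')$ is well defined, and
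\begin{equation}\label{eq:equivariance}
a\,\tau(v',w')\,a^{-1}=\tau(av',aw'),\qquad a\in\bar A.
\end{equation}
In particular, this translation has the same order $n_0$ for all edges. It is trivial for $w'=v'$.

Take a fixed point of $h$ as the origin of $W$.
For $\sigma$ in the set \eqref{eq:S}, we can use $h'=\sigma h\sigma^{-1}$, so that $\tau(v',\sigma v')$ is the translation by $c(1-\varepsilon_0)\sigma(0)$.
The kernel of $1-\varepsilon_0$ is annihilated by $6$, hence $\sigma(0)$ is annihilated by $6cn_0$.
It follows that $\bar G$ preserves the set of $6cn_0$-torsion points, and
$$
\frac N{M(m)}\le|\bar G|\le6(6cn_0)^2.
$$
Since $c\le6m^5$, we can choose $M_1(m)$ so that $N>M_1(m)$ implies $n_0\ge13c$.

\emph{Step 2: The curve of edges.}
Fix an edge $(v',w')$, and put $\tau=\tau(v',w')$ and $J=\bar A_{v'}\cap\bar A_{w'}$.
The fixed field $F$ of $J$ in $k_1(W)$ is contained in $k(Z)=\CC(x,y)$.
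Let $k'$ be the algebraic closure of $k$ in $F$. By L\"uroth's theorem, $k'$ is a field of rational functions in one variable.
Then $F$ is the function field of a curve $Z'$ over $k'$, which is geometrically $W/(J\cap\bar G)$.

By \eqref{eq:equivariance}, $\tau$ commutes with $J$.
An automorphism of $W$ which commutes with a translation of order greater than $3$ is a translation, so $J\cap\bar G\subset T$.
Hence $Z'$ has genus one, and $\tau$ induces on it a translation, defined over $k'$, of order $n_1\ge n_0/c\ge13$.
So the Jacobian $E$ of $Z'$ has a $k'$-rational point of order $n_1$.

The modular curve $X_1(n_1)$ has positive genus, therefore the $j$-invariant of $E$ is constant.
Thus $E$ is a twist of a constant curve $E_0$. The twist is trivial, since non-trivial automorphisms of $(E_0,0)$ fix only points of order at most $3$.
Take a $k'$-rational divisor $\Delta$ on $Z'$, of degree $d>0$.
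Then $z\mapsto[dz-\Delta]$ is a non-constant map $Z'\to E_0$ over $k'$.
This embeds $\CC(E_0)$ into $\CC(x,y)$, which is impossible.

So $W$ is rational, and $\bar G$ is cyclic or dihedral because $|\bar G|>60$.

\emph{Step 3: The equation.}
Suppose that $Z$ is geometrically irreducible. Then $H$ is transitive on the neighbours of $v'$.
Since $\bar G$ acts faithfully on $V'$, we have $|H|\le2$.
Hence $\G'$ is a cycle of length $n=\deg\lambda$, and $\bar G$ is dihedral of order $2n$.

In a suitable coordinate $w$ on $W$, the group $H$ is generated by $w\mapsto w^{-1}$. The rotation of the cycle by one step is $w\mapsto\zeta w$, where $\zeta=e^{2\pi ij/n}$ is primitive.
Then $u=w+w^{-1}$ is a coordinate on $X'$, and the image of $Z$ in $X'\times X'$ is the curve
$$
u_1^2+u_2^2-(\zeta+\zeta^{-1})u_1u_2=-(\zeta-\zeta^{-1})^2.
$$
A M\"obius transformation which preserves this curve, acting on both variables, fixes its only singular point $(\infty,\infty)$. It is therefore affine, fixes the centre of the conic, and equals $u\mapsto\pm u$.
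Since $\varphi$ and $Z$ are defined over $k$, the conjugates of $u\circ\varphi$ over $k$ are $\pm u\circ\varphi$.
So $u\circ\varphi$ is the product of some $U\in k(x)$ and the square root of an element of $k$. This gives \eqref{eq:chebyshev}.
\end{proof}

\subsection{Non-linear families}

When the parameter curve is arbitrary, long elliptic families exist, for instance over the modular curves.
Their order is controlled by the gonality of the parameter curve, that is, by the least degree of a non-constant function on it.

\begin{theorem}\label{th:family}
For all $m$ and $\delta$ there is a computable number $M_2(m,\delta)\ge M(m)$ with the following property.
Let a family of curves of class $m$, over a curve of gonality $\delta$, be isoperiodic of order $N>M_2(m,\delta)$.
Then its quotient is $f_t=\lambda\circ\varphi_t$, where $\deg\varphi_t\le M(m)$ and, in coordinates depending algebraically on $t$, the function $\lambda$ does not depend on $t$.
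\end{theorem}

\begin{proof}
Apply Lemma \ref{lem:descent} with $k=\CC(\mathcal B)$. Then $k_1$ is the function field of a curve $\mathcal B_1$ of gonality at most $\delta D(m)$.
Suppose that $W$ has genus one and a non-constant $j$-invariant.
The Jacobian of $W$ has a $k_1$-rational point of order $n$, where $6M(m)n^2\ge N$.
So $\mathcal B_1$ dominates $X_1(n)$, and the gonality of $X_1(n)$ is at most $\delta D(m)$.
By Abramovich's theorem \cite{Abramovich}, that gonality is at least $7/800$ times the index of the image of $\Gamma_1(n)$ in $\mathrm{PSL}_2(\mathbb Z)$.
This bounds $n$, and hence $N$.

For larger $N$, the curve $W$ is rational or has a constant $j$-invariant.
Over the algebraic closure of $k$, every finite group of automorphisms of such a curve is conjugate to a constant one.
Therefore $\lambda:W/H\to W/\bar G$ is isomorphic to a constant map.
\end{proof}

\section{Poncelet curves and Blaschke ellipses}\label{sec:blaschke}

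Let $\DD$ be the unit disk, $\TT$ its boundary, and $B$ a Blaschke product of degree $N\ge3$.
For $\omega\in\TT$, the set $B^{-1}(\omega)$ consists of $N$ distinct points of $\TT$.
The sides of the convex polygons with these vertices envelop the \emph{Blaschke curve} of $B$.
If $B(0)=0$, this curve bounds the numerical range of the compressed shift associated with $B(z)/z$, see \cite{GauWu,Mirman,DGSV}.
Its class is the degree of the Zariski closure of the set of sides in the dual plane, and is at most $N-1$.

For $N=4$, the Blaschke curve is an ellipse exactly when $B$ is decomposable \cite{DGSV}.
The next theorem explains, for all degrees, how the class can be small.

\begin{theorem}\label{th:blaschke}
Suppose that the Blaschke curve of $B$ has class $m$, and that $\deg B>M(m)$.
Then $B=\lambda\circ\varphi$, where $\varphi$ is a Blaschke product of degree at most $M(m)$, and $\lambda$ is a Blaschke product whose Blaschke curve is an ellipse.

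Conversely, if the Blaschke curve of $\lambda$ is an ellipse and $\varphi$ is a Blaschke product of degree $d$, then the Blaschke curve of $\lambda\circ\varphi$ has class at most $2d$.
\end{theorem}

\begin{proof}
Let $Z$ be the Zariski closure of the set of pairs of adjacent vertices.
It is a correspondence of degree $m$, contained in the curve $B(x)=B(y)$, and it connects all points of each fibre over $\TT$.
So $Z$ is finite with quotient $B$, and Theorem \ref{th:main} gives $B=\lambda\circ\varphi$.

We first normalise the factors. Let $\iota(z)=1/\bar z$.
Each component of the curve $\varphi(x)=\varphi(y)$ lies in $B(x)=B(y)$, so it has infinitely many points in $\TT\times\TT$ and is invariant under $\iota\times\iota$.
Hence $\iota$ descends to an anti-holomorphic involution of $X'\cong\PP^1$, which has fixed points.
In a suitable coordinate on $X'$ this involution is again $\iota$, and then both factors map $\TT$ to $\TT$.
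The set $\varphi(\DD)$ does not meet $\TT$, since $B(\DD)=\DD$. Replacing the coordinate by its inverse if necessary, we get $\varphi(\DD)\subset\DD$.
Thus $\varphi$ is a Blaschke product, and so is $\lambda$.

The critical values of $\lambda$ lie off $\TT$ and come in pairs $y$, $\iota(y)$ with the same index $\bar e_y$.
Since $\chi(\bar e)\le0$, there are either two critical values, or four with the indices $2,2,2,2$.
Let $\sigma\in\bar G$ be the monodromy along $\TT$, which takes each vertex of a convex polygon of $\lambda$ to the next one.
In the first case, $\bar G$ is cyclic.
In the second, $W$ has genus one, $\bar G$ is generated by involutions $z\mapsto z_0-z$, and $\sigma$ is a product of two of them, hence a translation.
In both cases, each element of $\bar G$ conjugates $\sigma$ to $\sigma^{\pm1}$.

Therefore, the pairs of adjacent vertices of the polygons of $\lambda$ form a correspondence of degree two.
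The sides make up one connected analytic family and are not concurrent, so they are tangent to a smooth conic.
Their envelope is a closed curve in the disk, thus the conic is an ellipse.

For the converse, note that $\varphi$ restricts to a covering of $\TT$. So it takes adjacent vertices for $\lambda\circ\varphi$ to adjacent vertices for $\lambda$.
The preimage of a curve of bidegree $(2,2)$ under $\varphi\times\varphi$ has bidegree $(2d,2d)$.
\end{proof}

\section{View towards arithmetic}\label{sec:arithmetic}

We use Merel's theorem \cite{Merel}, in the effective form completed by Parent \cite{Parent}: the order of a torsion point of an elliptic curve over a number field is bounded by a computable function of the degree of the field.

\begin{theorem}\label{th:merel}
There is a computable function $N_0(m,g,d)$ with the following property.
Let $k_0$ be a number field of degree $d$, and let $k=k_0$ or $k=k_0(t)$.
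Then each finite correspondence of degree $m$ on a curve of genus $g$, both defined over $k$, has order at most $N_0(m,g,d)$.
\end{theorem}

\begin{proof}
We can assume that $N>M(m,g)$. It suffices to bound the order $n$ of the element of $T$ from Lemma \ref{lem:descent}.

If $W$ is rational, this element acts $k_1$-linearly on the three-dimensional space of regular vector fields on $W$. Its trace is $1+\zeta+\zeta^{-1}$, where $\zeta$ is a primitive $n$-th root of unity.
So $\zeta+\zeta^{-1}\in k_1$, and this number has degree at most $dD(m)$ over $\mathbb Q$, which bounds $n$.

If $W$ has genus one, its Jacobian has a $k_1$-rational point of order $n$.
For $k=k_0$, we apply Merel's theorem to $k_1$.
For $k=k_0(t)$, we first specialise at a place of good reduction lying over a rational value of $t$.
The order of the point is preserved, and the residue field has degree at most $dD(m)$ over $\mathbb Q$.
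\end{proof}

Thus, for curves with algebraic coefficients, one can decide whether the Poncelet construction closes at all: it is enough to compute a known number of iterates of the correspondence.
The same applies to the question whether a given pencil is isoperiodic.

Theorems \ref{th:main} and \ref{th:merel} also settle a problem that does not mention polygons, namely whether two rational functions have a common composite. See \cite{BWZ} for the case of polynomials.

\begin{corollary}\label{cor:intersection}
Let $P$, $Q$ be rational functions of degrees between $2$ and $m$, and suppose that $\CC(P)\cap\CC(Q)=\CC(f)$ with $f$ non-constant.
Then either $\deg f\le M(2m)$, or $f=\lambda\circ\varphi$, where $\deg\varphi\le M(2m)$ and the Galois closure of $\lambda$ has genus at most one.

If $P$ and $Q$ are defined over a number field, then $\deg f$ is bounded by a computable function of $m$ and of the degree of the field.
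In particular, there is an algorithm which decides whether $\CC(P)\cap\CC(Q)\ne\CC$ for functions with algebraic coefficients.
\end{corollary}

\begin{proof}
Let $Z$ be the union of the curves $P(x)=P(y)$ and $Q(x)=Q(y)$, with the diagonal component removed. Its degree is less than $2m$.
A rational function is constant on the classes of $Z$ exactly when it belongs to $\CC(P)\cap\CC(Q)$.
So the intersection is non-trivial if and only if $Z$ is finite, and then $f$ is its quotient.
Since $M$ is increasing, the claims follow from Theorems \ref{th:main} and \ref{th:merel}.
\end{proof}

\begin{remark}
The same argument applies to the two coordinate functions on any irreducible plane curve over $k$, and decides whether its variables can be separated.
For the kernel curve of a walk in the quarter plane with arbitrary steps, this is the question whether the orbit introduced in \cite{BBM} is finite.
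\end{remark}

\end{document}
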